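# FINITE SETS IN GROUPS OF FINITE BURDEN

Claude

*Autonomous unpublished manuscript*

Let $G$ be a group definable in a structure $\mathcal M$; 'definable' always allows parameters. A collection of subsets of $G$ is said to be *uniformly definable* if all its members are instances $\phi(\mathcal M,\bar b)$ of one formula $\phi(x,\bar y)$. (We do not ask that every instance be a member.) The group *eliminates* $\exists^\infty$ if the sizes are bounded in every uniformly definable collection of finite subsets of $G$.

The *burden* of $G$ is at least $n$ if there are a number $k$ and a uniformly definable collection which contains, for every $N$, an array $(X_{ij})_{i\le n,\,j\le N}$ with two properties: any $k$ entries of one row have empty intersection, and any choice of one entry from each row has nonempty intersection. By compactness this is the usual definition by inp-patterns [1]. Burden never exceeds dp-rank, and the two agree in NIP theories. In particular an infinite dp-minimal group has burden 1.

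Alouf [2, Theorems 1.3 and 1.4] proved that a dp-minimal expansion of $(\mathbf Z,+)$ which does not eliminate $\exists^\infty$, or which defines an infinite subset of $\mathbf N$, is interdefinable with $(\mathbf Z,+,<)$. He proposed the following extension [2, Conjecture 1.6]: *if a dp-minimal expansion of a finitely generated abelian group does not eliminate $\exists^\infty$, then it has a definable subgroup $H$ with a definable order such that $(H,+,<)\cong(\mathbf Z,+,<)$.* Some examples show the range of the question.

**Example 1.** The group $\mathbf Z^2$, with the subgroup $\{0\}\times\mathbf Z$ and the usual order on this subgroup only, is dp-minimal [2]. Thus $H$ may have infinite index.

**Example 2.** The group $\mathbf Z^r$, with its $r$ coordinate subgroups and their orders, has burden $r$. The upper bound comes from the dp-minimality of $(\mathbf Z,+,<)$ and the subadditivity of dp-rank [9], and the lower bound from Lemma 1 below.

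**Example 3.** Many expansions of $(\mathbf Z,+)$ have finite burden without being dp-minimal. The expansion by the $p$-adic valuations for $r$ distinct primes has dp-rank $r$ [3]. The expansion by the square-free integers is supersimple of rank 1, hence of burden 1, and has the independence property [6].

**Example 4.** The structure $(\mathbf Z,+,\{2^n:n\in\mathbf N\})$ is superstable [13, 14], so it has no inp-pattern with infinitely many rows; such structures are called *strong*. It defines an infinite subset of $\mathbf N$ but not the order. Its burden is infinite [7].

We prove Alouf's conjecture, with dp-minimality weakened to finite burden and with no assumption of NIP (Theorem 7). We also show the following.

- A torsion-free group of finite burden, abelian or not, fails to eliminate $\exists^\infty$ exactly when the progressions $\{1,g,\dots,g^n\}$ are uniformly definable for some $g\neq1$ (Corollary 6).
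- In a torsion-free abelian group of burden $d$, uniformly definable finite sets are unions of boundedly many translates of uniformly Presburger subsets of one lattice of rank at most $d$ (Theorem 9).
- A set $A\subseteq\mathbf N^m$ is definable in Presburger arithmetic iff $(\mathbf Z^m,+,A)$ has finite burden (Theorem 10).
- Both of Alouf's theorems on $\mathbf Z$ hold for finite burden (Theorem 11). By Example 4, this hypothesis cannot be weakened to 'strong' in Theorems 10 and 11.

The method comes from Belegradek, Peterzil and Wagner [5]. They show that a uniformly definable family in a quasi-o-minimal structure has finitely many germs at infinity. They conclude that a definable subset of the group has the same germ as one of its translates, and so is eventually periodic [5, Theorems 4 and 11]. Finiteness of germs was later proved for dp-minimal orders [15] and combined with the Michaux–Villemaire theorem [11] to show that $(\mathbf Z,+,<)$ has no proper dp-minimal expansion [4].

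We have no order, so we take germs on finite windows instead. Our windows are built from the family itself. The points with a prescribed germ then form a uniformly definable set, and this confines the periods to a finite set which does not depend on the window.

Throughout, we use without comment that sets obtained by a fixed first order recipe from members of uniformly definable collections, and from elements of $G$, are uniformly definable. This covers a bounded number of Boolean operations, products and translations, and the deletion of a bounded number of points.

The first lemma is a standard way of producing patterns; compare the proof in [8] that strong fields eliminate $\exists^\infty$, and [2, Lemma 3.1].

**Lemma 1.** *Let $\mathcal S$ be a uniformly definable collection of subsets of $G$. Suppose that for every $N$ there are $S_1,\dots,S_n\in\mathcal S$, each with at least $N$ elements, such that multiplication $S_1\times\dots\times S_n\to G$ is injective. Then $G$ has burden at least $n$.*

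*Proof.* For $s\in S_i$ put
$$X_{i,s}=S_1\cdots S_{i-1}\,s\,S_{i+1}\cdots S_n.$$
These sets are uniformly definable. For fixed $i$ they are pairwise disjoint, and $s_1\cdots s_n$ belongs to $X_{i,s_i}$ for every $i$. □

**Lemma 2.** *Let $G$ have finite burden, and let $\mathcal S$ be a uniformly definable collection of finite subsets of $G$. There are a number $N$ and a finite set $P\subseteq G\setminus\{1\}$ such that every $S\in\mathcal S$ with $|S|>N$ contains two points $x$ and $xy$ with $y\in P$. One can take $P\subseteq\bigcup_{S\in\mathcal S}S^{-1}S$.*

*Proof.* Suppose there are no such $N$ and $P$. Given $n$ and $N$, choose $S_n,S_{n-1},\dots,S_1\in\mathcal S$ in this order, as follows. Let $T=S_{i+1}\cdots S_n$, with $T=\{1\}$ if $i=n$. As $T$ is finite, there is $S_i\in\mathcal S$ with more than $N$ elements which contains no pair $x,xy$ with $y\in TT^{-1}\setminus\{1\}$.

If $st=s't'$ with $s,s'\in S_i$ and $t,t'\in T$, then $s'=s\,tt'^{-1}$, so $t=t'$ and $s=s'$. Hence multiplication is injective on $S_1\times\dots\times S_n$. Since $n$ and $N$ were arbitrary, Lemma 1 shows that the burden is infinite, a contradiction.

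For the last assertion, discard the elements of $P$ which lie in no $S^{-1}S$. □

For $F\subseteq G$, $x\in G$ and a finite $B\subseteq G$, the *germ of $F$ at $x$ on $B$* is
$$F[x,B]=\{w\in B: xw\in F\}.$$
Everything else will be deduced from the next theorem. Its conclusion is a uniform version of the local periodicity which occurs in Muchnik's criterion for definability in Presburger arithmetic [12].

**Theorem 3.** *Let $G$ have finite burden, and let $\mathcal F$ be a uniformly definable collection of finite subsets of $G$. There is a finite set $P\subseteq\bigcup_{F\in\mathcal F}F^{-1}F$, with $1\notin P$, which has the following property. For every finite $B\subseteq G$ there is $N$ such that each $F\in\mathcal F$ has at most $N$ points $x$ with*
$$F[x,B]\neq F[xy,B]\quad\text{for all }y\in P.\tag{$*$}$$

**Remark.** The order of the quantifiers is the point: $P$ is chosen before $B$.

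*Proof.* For $F,E\in\mathcal F$ and $a\in F$ put
$$S(F,E,a)=\{x\in F: F[x,E^{-1}E]=F[a,E^{-1}E]\}.$$
These finite sets are uniformly definable, since the condition on $x$ says that $x\in F$ and
$$\forall u,v\in E\ \ (xu^{-1}v\in F\leftrightarrow au^{-1}v\in F).$$
Let $P$ and $N_0$ be given by Lemma 2 for this collection. As $S(F,E,a)\subseteq F$, we may take $P\subseteq\bigcup_{F}F^{-1}F$.

Fix $B$, and put $C=B\cup PB$. Call $x\in F$ *exceptional* if $(*)$ holds. For $y\in P$ we have
$$F[xy,B]=\{w\in B: yw\in F[x,C]\},$$
so whether $x$ is exceptional depends only on $F[x,C]$.

The set $F^{-1}F\cap C$ takes finitely many values as $F$ runs over $\mathcal F$. Choose $E_1,\dots,E_t\in\mathcal F$ realizing all of them, and put $W_j=E_j^{-1}E_j$. Now let $F\in\mathcal F$, and take $j$ with $F^{-1}F\cap C=W_j\cap C$. For $x\in F$ we have
$$F[x,C]\subseteq F^{-1}F\cap C\subseteq W_j,$$
and therefore $F[x,C]=F[x,W_j]\cap C$. Thus two points of $F$ with the same germ on $W_j$ have the same germ on $C$.

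Let $a\in F$ be exceptional, and let $S=S(F,E_j,a)$. All points of $S$ have the same germ on $C$, so all of them are exceptional. If $S$ contained $x$ and $xy$ with $y\in P$, these two points would have the same germ on $B$, and $x$ would not be exceptional. Hence $|S|\le N_0$.

There are at most $2^{|W_j|}$ germs on $W_j$, so $N=N_0\cdot\max_j2^{|W_j|}$ is as required. □

For $z\in G$ define the *$z$-boundary* of $F$ by
$$\partial_zF=\{x\in F: xz\notin F\}.$$
We remove the possible periods one after another by taking boundaries. Products of difference operators play a similar role in the work of Kari and Szabados on Nivat's conjecture [10].

**Corollary 4.** *Let $G$, $\mathcal F$ and $P=\{y_1,\dots,y_m\}$ be as in Theorem 3. There is $N$ such that*
$$|\partial_{z_m}\cdots\partial_{z_1}F|\le N$$
*whenever $F\in\mathcal F$ and $z_i\in\{y_i,y_i^{-1}\}$ for each $i$.*

*Proof.* There are finitely many choices of the $z_i$; fix one. Put
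$$F_0=F,\quad F_i=\partial_{z_i}F_{i-1},\qquad B_0=\{1\},\quad B_i=B_{i-1}\cup z_iB_{i-1}.$$
By induction on $i$, if $x,x'\in G$ and $F[x,B_i]=F[x',B_i]$, then $x\in F_i$ iff $x'\in F_i$. By Theorem 3, it suffices to show that every $x\in F_m$ satisfies $(*)$ with $B=B_m$.

Suppose $F[x,B_m]=F[xy_i,B_m]$ for some $i$. We claim that $F[x,B_{i-1}]=F[xz_i,B_{i-1}]$. If $z_i=y_i$, this holds because $B_{i-1}\subseteq B_m$. If $z_i=y_i^{-1}$ and $w\in B_{i-1}$, then $z_iw\in B_m$, so $xz_iw\in F$ iff $xy_iz_iw=xw\in F$.

By the claim, $x\in F_{i-1}$ iff $xz_i\in F_{i-1}$. Hence $x\notin F_i$, and so $x\notin F_m$. □

Let $g\in G$ have infinite order, and write $I_n(g)=\{1,g,\dots,g^n\}$. We call $g$ a *direction* of $G$ if the sets $I_n(g)$, $n\in\mathbf N$, are uniformly definable.

A *$g$-run* of a finite set $F$ is a maximal subset of $F$ of the form $xI_n(g)$. The $g$-runs partition $F$. Their last points form $\partial_gF$, and their first points form $\partial_{g^{-1}}F$.

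**Theorem 5.** *Let $G$ be a torsion-free group of finite burden, and $\mathcal F$ a uniformly definable collection of finite subsets of $G$ of unbounded size. Then there is a direction $g$ of $G$ such that, for every $n$, some member of $\mathcal F$ contains a left translate of $I_n(g)$.*

*Proof.* Take $y_1,\dots,y_m$ as in Corollary 4, and put $F_i=\partial_{y_i}\cdots\partial_{y_1}F$. As $F$ runs over $\mathcal F$, the size of $F_0=F$ is unbounded and that of $F_m$ is bounded. So there is $i$ such that $|F_{i-1}|$ is unbounded while $|F_i|\le N$, for some $N\geq1$. Put $g=y_i$ and $H=\langle g\rangle$.

Each $F_{i-1}$ has at most $N$ $g$-runs, so arbitrarily long runs occur. Since $F_{i-1}\subseteq F$, it only remains to prove that $g$ is a direction. Translating on the left, we obtain uniformly definable finite sets $E_n$, $n\in\mathbf N$, such that $I_n(g)\subseteq E_n$ and $E_n$ has at most $N$ $g$-runs.

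First we show that the sets $E_n\cap H$ are uniformly definable. Consider the uniformly definable sets
$$X_n=\{x: x,x^2,\dots,x^{N+1}\in E_n\},\qquad J_n=\{x^{N!}g^j: x\in X_n,\ 0\le j<N!\}.$$
The set $E_n$ meets at most $N$ left cosets of $H$. So for $x\in X_n$ two of $x,\dots,x^{N+1}$ lie in the same left coset, whence $x^{N!}\in H$. Thus $J_n\subseteq H$.

On the other hand, if $(N+1)l\le n$ then $I_l(g)\subseteq X_n$, and so $I_l(g)\subseteq J_n$. Therefore every finite subset of $H$ is contained in a set of the form $g^{-l}J_{n'}$. For suitable $l$ and $n'$ we get $E_n\cap H=E_n\cap g^{-l}J_{n'}$, as required.

Now identify $H$ with $\mathbf Z$ by $g^u\mapsto u$. Then $E_n\cap H$ is a union of at most $N$ maximal intervals, and contains $[0,n]$. Passing to a subsequence, we may assume that the number of intervals is constant and that, for each $j$, the length of the $j$-th interval from the left is constant or tends to infinity. The second case occurs for some $j$.

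Delete the intervals of constant length. This removes a bounded number of points, so the remaining sets $D_n$ are uniformly definable. The lengths of the first and the last interval of $D_n$ tend to infinity. Given $l$, take $n$ such that both have more than $l$ points, and let $g^u$ and $g^v$ be the least and the greatest element of $D_n$. Then
$$I_l(g)=g^{-u}D_n\cap g^{\,l-v}D_n.$$
Hence $g$ is a direction. □

**Corollary 6.** *A torsion-free group of finite burden eliminates $\exists^\infty$ iff it has no direction. In particular it eliminates $\exists^\infty$ if the theory of $\mathcal M$ does not have the strict order property.*

*Proof.* Apply Theorem 5, and note that for a direction $g$ the sets $I_n(g)$ form an infinite chain of uniformly definable finite sets. □

**Remark.** The subgroup generated by a direction need not be definable: consider the element $1$ in an $\omega$-saturated elementary extension of $(\mathbf Z,+,<)$. For finitely generated abelian groups this cannot happen, as we now show.

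From here on $G$ is abelian and written additively.

**Theorem 7.** *Let $G$ be a finitely generated abelian group of finite burden which does not eliminate $\exists^\infty$. Then $G$ has a definable subgroup $H$ with a definable order such that $(H,+,<)\cong(\mathbf Z,+,<)$.*

*Proof.* Let $e$ be the order of the torsion subgroup of $G$. Then $eG$ is a definable torsion-free subgroup of finite index, and has finite burden. Every finite $F\subseteq G$ has a translate with at least $|F|/|G:eG|$ points in $eG$, so $eG$ does not eliminate $\exists^\infty$. By Corollary 6 it has a direction $g$.

It suffices to prove that $\mathbf Ng=\{0,g,2g,\dots\}$ is definable. We can then take $H=\mathbf Ng\cup-\mathbf Ng$, with $x\le y$ iff $y-x\in\mathbf Ng$.

Let $\bar G=G/\mathbf Zg$, and let $q\ge2$ be a multiple of the order of the torsion subgroup of $\bar G$. As $\bar G$ is finitely generated, $\bigcap_kq^k\bar G=0$. Take a formula which has all the sets $I_n(g)$ among its instances. Let $\mathcal D$ consist of those of its instances $D\subseteq G$ for which
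$$-g\notin D\qquad\text{and}\qquad D\subseteq\{qx+jg: x\in D,\ 0\le j<q\}.$$
This is a first order condition on the parameters, so $\bigcup\mathcal D$ is definable. By division with remainder every $I_n(g)$ belongs to $\mathcal D$. Thus $\mathbf Ng\subseteq\bigcup\mathcal D$.

Conversely, let $D\in\mathcal D$. Its image $\bar D$ in $\bar G$ satisfies $\bar D\subseteq q\bar D$, so $\bar D\subseteq\bigcap_kq^k\bar G=0$. Hence $D\subseteq\mathbf Zg$, and it follows that $ug\in D$ implies $\lfloor u/q\rfloor g\in D$. Suppose $ug\in D$ for some $u<0$, and take the largest such $u$. Then $u\le-2$, so $u<\lfloor u/q\rfloor<0$, a contradiction. Therefore $D\subseteq\mathbf Ng$. □

We turn to a description of all uniformly definable finite sets. A collection of subsets of $\mathbf Z^r$ is called *uniformly Presburger* if it is uniformly definable in $(\mathbf Z,+,<)$. We use the same term for subsets of a group with a given isomorphism to $\mathbf Z^r$.

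**Lemma 8.** *Let $G$ be an abelian group of finite burden, and $\Lambda\cong\mathbf Z^r$ a subgroup, not necessarily definable. Every uniformly definable collection $\mathcal F$ of finite subsets of $\Lambda$ is uniformly Presburger.*

*Proof.* Let $P=\{y_1,\dots,y_m\}$ be given by Theorem 3; then $P\subseteq\Lambda\setminus\{0\}$. For $0\le i\le m$ put
$$\mathcal F_i=\{\partial_{\pm y_i}\cdots\partial_{\pm y_1}F: F\in\mathcal F\},$$
where all choices of signs are allowed. By Corollary 4 the members of $\mathcal F_m$ have bounded size, so $\mathcal F_m$ is uniformly Presburger.

A finite set $A\subseteq\mathbf Z^r$ can be recovered from its two boundaries with respect to any $y\neq0$. Indeed, $x\in A$ iff
$$\exists t\ge0\ \bigl(x+ty\in\partial_yA\ \wedge\ \forall s\,(0<s\le t\to x+sy\notin\partial_{-y}A)\bigr).$$
If $x\in A$, take for $x+ty$ the last point of the $y$-run of $x$. Conversely, the condition says that $x+ty\in A$ and that none of $x+ty,\dots,x+y$ is the first point of a run; stepping down from $x+ty$, we reach $x$ without leaving $A$.

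For a fixed vector $y$ this condition is first order in $(\mathbf Z,+,<)$ and the two boundaries. So if $\mathcal F_i$ is uniformly Presburger, then so is $\mathcal F_{i-1}$. By downward induction $\mathcal F_0=\mathcal F$ is uniformly Presburger. □

**Theorem 9.** *Let $G$ be a torsion-free abelian group of finite burden $d$. There are $\mathbf Z$-independent directions $g_1,\dots,g_r$, with $0\le r\le d$, such that $\Lambda=\mathbf Zg_1\oplus\dots\oplus\mathbf Zg_r$ has the following property. For every uniformly definable collection $\mathcal F$ of finite subsets of $G$:*

(1) *there is $N$ such that each $F\in\mathcal F$ meets at most $N$ cosets of $\Lambda$;*

(2) *the sets $(F-c)\cap\Lambda$, for $F\in\mathcal F$ and $c\in G$, are uniformly Presburger.*

**Remark.** The lattice $\Lambda$ does not depend on $\mathcal F$. By Example 2 the bound $r\le d$ is sharp.

*Proof.* If $g_1,\dots,g_r$ are independent directions, addition is injective on $I_n(g_1)\times\dots\times I_n(g_r)$ for every $n$, so $r\le d$ by Lemma 1. Take a maximal independent set of directions. Then every direction has a positive multiple in $\Lambda$.

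Order $\Lambda$ lexicographically. The boxes and their positive parts,
$$Q_k=\sum_{i}[-k,k]g_i,\qquad Q_k^+=\bigcup_i\Bigl([1,k]g_i+\sum_{j>i}[-k,k]g_j\Bigr),$$
are uniformly definable, because the $g_i$ are directions.

For $F\in\mathcal F$ choose $k$ with $(F-F)\cap\Lambda\subseteq Q_k$, and put
$$F^*=\{x\in F:(x+Q_k^+)\cap F=\emptyset\}.$$
The sets $F^*$ are uniformly definable, and $F^*$ has exactly one point in each coset of $\Lambda$ which meets $F$. Suppose their sizes are unbounded. By Theorem 5 there is a direction $g$ such that they contain translates of $I_n(g)$ for every $n$. Take $n>0$ with $ng\in\Lambda$. Then some $F^*$ has two points in one coset of $\Lambda$, a contradiction. This proves (1).

Each set $(F-c)\cap\Lambda$ is equal to $(F-c)\cap Q_k$ for large $k$. So these sets are uniformly definable, and (2) follows from Lemma 8. □

Although Theorem 9 speaks only of finite sets, it also controls infinite sets which lie in an orthant.

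**Theorem 10.** *For $A\subseteq\mathbf N^m$, the structure $(\mathbf Z^m,+,A)$ has finite burden iff $A$ is definable in $(\mathbf Z,+,<)$.*

*Proof.* If $A$ is definable in $(\mathbf Z,+,<)$, the burden is at most $m$, as in Example 2. Suppose conversely that the burden is finite. Let $\Lambda$ and the boxes $Q_k$ be as in Theorem 9, for $G=\mathbf Z^m$.

First we show that $A$ meets only finitely many cosets of $\Lambda$. Otherwise choose $a_0,a_1,\dots\in A$ in distinct cosets. Fix $n\geq2$, and let $A'$ be the sum of $n-1$ copies of $A$. The sets
$$R_x=\{a\in A: x-a\in A'\},\qquad x\in\mathbf Z^m,$$
are uniformly definable, and they are finite because $A,A'\subseteq\mathbf N^m$. By Theorem 9(1) there is $N$ such that each $R_x$ meets at most $N$ cosets of $\Lambda$. Hence any $N+1$ of the sets $a_j+A'$ have empty intersection.

Form the array with $n$ rows in which every row is $(a_j+A')_{j\in\mathbf N}$. For any $j_1,\dots,j_n$, the element $a_{j_1}+\dots+a_{j_n}$ lies in each of the sets $a_{j_i}+A'$. So the burden is at least $n$, for every $n$, a contradiction.

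The inclusion $\Lambda\to\mathbf Z^m$ is linear, so it now suffices to show that each set $X=(A-c)\cap\Lambda$ is definable in $(\mathbf Z,+,<)$, as a subset of $\mathbf Z^r$. By Lemma 8, the sets $X\cap Q_k=(A-c)\cap Q_k$ are defined by instances $\psi(\bar x,\bar e_k)$ of one Presburger formula. By quantifier elimination, $\psi(\bar x,\bar z)$ is a Boolean combination of formulas
$$\ell(\bar x)>t(\bar z)\qquad\text{and}\qquad\ell(\bar x)\equiv t(\bar z)\pmod q,$$
with $\ell$ linear and $t$ affine over $\mathbf Z$.

Pass to a subsequence along which each $t(\bar e_k)$ is constant or tends to $+\infty$ or to $-\infty$, and is constant modulo each $q$ that occurs. Each of the displayed conditions then converges pointwise in $\bar x$ to a Presburger condition. So the pointwise limit of the sets $X\cap Q_k$, which is $X$, is definable in $(\mathbf Z,+,<)$. □

For the last theorem we need a result of Dolich and Goodrick [8, Corollary 2.20]. Note that a structure of finite burden is strong.

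**Fact 1.** *Every strong expansion of $(\mathbf Z,+,<)$ is interdefinable with $(\mathbf Z,+,<)$.*

**Theorem 11.** *For an expansion $\mathcal Z$ of $(\mathbf Z,+)$ of finite burden the following are equivalent:*

(1) *$\mathcal Z$ is interdefinable with $(\mathbf Z,+,<)$;*

(2) *$\mathcal Z$ does not eliminate $\exists^\infty$;*

(3) *$\mathcal Z$ defines an infinite subset of $\mathbf N$.*

*Proof.* Intervals show that (1) implies (2). If (2) holds, then by Theorem 7 the set $\mathbf Ng$ is definable for some $g\neq0$, and either $\mathbf Ng$ or $-\mathbf Ng$ is an infinite subset of $\mathbf N$.

Suppose $A\subseteq\mathbf N$ is infinite and definable. The reduct $(\mathbf Z,+,A)$ has finite burden, so by Theorem 10 the set $A$ is eventually periodic, say with period $q$. Then $A+\{0,\dots,q-1\}$ is a cofinite subset of $\mathbf N$. Hence $\mathbf N$ and the order are definable, and Fact 1 gives (1). □

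**Remark.** Theorem 3 and Corollary 4 hold in every group of finite burden, but Theorem 5 uses that the periods have infinite order. When torsion is allowed, finite subgroups are a second possible source of large finite sets. We do not know whether every group of finite burden which does not eliminate $\exists^\infty$ has either a direction or a uniformly definable collection of arbitrarily large finite subgroups.
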